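# A short proof that spaces with a projectional skeleton form a 𝒫-class

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kalenda proved that Banach spaces with a 1-projectional skeleton form a 𝒫-class, and deduced that every space with a projectional skeleton has a strong Markushevich basis. His proof passes to a space of continuous functions on the dual ball and applies Cúth's theorem on simultaneous skeletons. We prove the 𝒫-class theorem directly from the definitions, in about a page, without using linear functionals. The key is the one-sided identity $P_AP_C=P_{A\cap C}$, which can be arranged even when the skeleton is not commutative.

## 1. Statements and background

Scalars are real or complex, and projections are bounded and linear. For projections $P,Q$ we write $P\preceq Q$ if $PQ=QP=P$. Countable sets may be finite or empty.

A *projectional skeleton* [8] on a Banach space $X$ is a family $(P_s)_{s\in\Gamma}$ of projections, indexed by an up-directed partially ordered set, such that:

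- **(S1)** each $P_sX$ is separable;
- **(S2)** $P_s\preceq P_t$ whenever $s\le t$;
- **(S3)** every increasing sequence $(s_n)$ in $\Gamma$ has a supremum $s$, and $P_sX=\overline{\bigcup_nP_{s_n}X}$;
- **(S4)** $X=\bigcup_{s\in\Gamma}P_sX$.

For $r\ge1$, we call it an *$r$-skeleton* if $\|P_s\|\le r$ for all $s$.

Suppose that $\kappa=\operatorname{dens}X$ is uncountable. An *$r$-PRI* (projectional resolution of the identity) on $X$ is a $\preceq$-increasing family $(R_\alpha)_{\alpha\le\kappa}$ of projections of norm at most $r$ such that:

- $R_0=0$ and $R_\kappa=I$;
- $\operatorname{dens}R_\alpha X\le\max\{|\alpha|,\aleph_0\}$ for all $\alpha\le\kappa$;
- $R_\lambda X=\overline{\bigcup_{\alpha<\lambda}R_\alpha X}$ for all limit ordinals $\lambda\le\kappa$.

**Theorem 1.** *Let $X$ be a nonseparable Banach space with an $r$-skeleton, and let $\kappa=\operatorname{dens}X$. Then $X$ has an $r$-PRI $(R_\alpha)_{\alpha\le\kappa}$ such that, whenever $\alpha<\beta\le\kappa$, the space $(R_\beta-R_\alpha)X$ is nonzero and has an $r$-skeleton.*

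The case $r=1$, $\beta=\alpha+1$ is Kalenda's theorem [7, Theorem 1.1] that spaces with a 1-projectional skeleton form a 𝒫-class. The definitions in [7] ask for norms equal to one, and Theorem 1 gives this too. Indeed, $R_\beta\ne0$ for $\beta>0$, and the zero projections can be discarded from any skeleton on a nonzero space.

A *strong Markushevich basis* of $X$ is a biorthogonal system $(e_j,f_j)_{j\in J}$ in $X\times X^*$ such that
$$x\in\overline{\operatorname{span}}\{e_j: f_j(x)\ne0\}\qquad\text{for every }x\in X.$$
This condition already implies that the $e_j$ span a dense subspace and that the $f_j$ separate points.

**Theorem 2** ([7, Theorem 1.2]). *Every Banach space with a projectional skeleton has a strong Markushevich basis.*

### Previous results and proofs

Kubiś [8, Lemma 11 and Theorem 12] built a PRI from a 1-skeleton using the projections $P_A=\lim_{s\in A}P_s$, where $A\subset\Gamma$ is directed. The ranges of the projections in this PRI again have 1-skeletons [5, Theorem 17.6]. The difficulty in Theorem 1 lies in the differences $(P_B-P_A)X$. These had been handled for 1-Plichko spaces [6, Theorem 4.14] and for duals of Asplund spaces (see [3]).

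The general case is due to Kalenda [7, Section 2]. Starting from Kubiś's projections, he proceeds in four steps.

1. By inductions of length $\omega_1$, the closure of $B$ under suprema of increasing sequences is directed and indexes a skeleton on $Y=P_BX$.
2. The subspace $Y\cap\ker P_A$ is closed in the weak topology $\sigma(Y,D)$, where $D\subset Y^*$ is the union of the ranges of the adjoints of this skeleton.
3. The adjoints form a retractional skeleton on $K=(B_{Y^*},w^*)$. The canonical copy of $Y$ in $C(K)$ is closed under pointwise convergence on $D\cap K$.
4. Cúth's theorem on pointwise closed subsets of $C(K)$ [2, Proposition 3.1], which develops an idea of Valdivia, then gives a subskeleton leaving $Y\cap\ker P_A$ invariant.

Invariance of $\sigma(Y,D)$-closed sets is treated again, using $\omega$-monotone maps, in the proof of [7, Theorem 4.1]. Later work [1] quotes the 𝒫-class theorem from [7] and studies these projections by the method of suitable models. I know of no earlier proof of the general theorem shorter than Kalenda's.

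### What is new

The contribution is the proof. **Lemma 4 below replaces all four steps.** It needs one closure argument for countable sets and one line of algebra. It uses no dual space, weak topology, compactness, $C(K)$ space, elementary submodel or induction of length $\omega_1$.

The remaining ingredients are standard, and we prove them as well. The convergence criterion $(*)$, Lemma 3 and the reduction to bounded skeletons come from Kubiś [8, Proposition 9, Lemmas 10 and 11]. The chain of index sets follows [8, Theorem 12], and the gluing of bases is that of [4, Theorem 5.1].

The proof of Theorem 1 quotes no result. The proof of Theorem 2 quotes only its separable case, Terenzi's theorem, which [7] also uses.

## 2. Proof of Theorem 1

We begin with an elementary criterion. Let $(Q_i)$ be a uniformly bounded $\preceq$-increasing net of projections on a Banach space $X$, and let $Q$ be a projection with $Q_i\preceq Q$ for all $i$. Then
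$$QX=\overline{\textstyle\bigcup_iQ_iX}\quad\Longleftrightarrow\quad Q_ix\to Qx\ \text{ for every }x\in X.\tag{$*$}$$
The implication $\Leftarrow$ is clear. For $\Rightarrow$, we have $Q_iy\to y$ for $y\in\bigcup_iQ_iX$, and hence, by the uniform bound, for all $y\in QX$. Therefore $Q_ix=Q_iQx\to Qx$.

Now fix an $r$-skeleton $(P_s)_{s\in\Gamma}$ on $X$. For $A\subset\Gamma$ put
$$X_A=\overline{\operatorname{span}}\bigcup_{s\in A}P_sX,\qquad X_\emptyset=\{0\}.$$
By (S1), $\operatorname{dens}X_A\le\max\{|A|,\aleph_0\}$. Each vector of $X_A$ is the limit of a sequence of finite sums, which together involve only countably many indices. Hence
$$\text{every separable subset of }X_A\text{ lies in }X_S\text{ for some countable }S\subset A.\tag{1}$$

For each pair $s,t\in\Gamma$ choose an upper bound $s\vee t$, not necessarily a least one. Call $A\subset\Gamma$ *stable* if $s\vee t\in A$ whenever $s,t\in A$. Stable sets are directed. Intersections of stable sets are stable, and so are unions of chains of stable sets.

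**Lemma 3** (Kubiś). *For stable $A$, the formula $P_Ax=\lim_{s\in A}P_sx$, with $P_\emptyset=0$, defines a projection onto $X_A$ of norm at most $r$. If $A\subset B$ are stable, then $P_A\preceq P_B$.*

*Proof.* We may assume $A\neq\emptyset$. If the net $(P_sx)_{s\in A}$ were not Cauchy, there would be $\varepsilon>0$ and $s_1\le s_2\le\cdots$ in $A$ with $\|P_{s_{n+1}}x-P_{s_n}x\|\ge\varepsilon$ for all $n$. But $(P_{s_n}x)$ converges, by (S3) and $(*)$. So $P_A$ is a well-defined linear map into $X_A$, of norm at most $r$.

Taking the limit over $t\in A$ in (S2) gives $P_sP_A=P_AP_s=P_s$ for $s\in A$. In particular, $P_A$ is the identity on $X_A$. Likewise $P_sP_B=P_BP_s=P_s$ for $s\in B$, and taking the limit over $s\in A$ gives $P_A\preceq P_B$. ∎

**Lemma 4.** *If $A\subset B$ are stable, then $Z=(P_B-P_A)X$ has an $r$-skeleton.*

*Proof.* Since $P_A\preceq P_B$, we have $Z=X_B\cap\ker P_A$.

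*The index set.* For $s\in B$, the set $P_AP_sX$ is a separable subset of $X_A$. By (1), choose a countable $F(s)\subset A$ with
$$P_AP_sX\subset X_{F(s)}.$$
Let $\mathcal C$ be the family of all countable stable sets $C\subset B$ such that $F(s)\subset C$ for every $s\in C$. Order it by inclusion.

Every countable $S\subset B$ is contained in a member of $\mathcal C$, namely the union of its iterates under the map
$$S\longmapsto S\cup\{s\vee t:s,t\in S\}\cup\bigcup_{s\in S}F(s).$$
In particular, $\mathcal C$ is directed. The union of an increasing sequence in $\mathcal C$ belongs to $\mathcal C$ and is its supremum.

*Invariance.* Let $C\in\mathcal C$. For $s\in C$ we have $F(s)\subset A\cap C$, so $P_A$ maps $X_C$ into $X_{A\cap C}$. This gives the first equality below, and Lemma 3 gives the other two:
$$P_AP_C=P_{A\cap C}P_AP_C=P_{A\cap C}P_C=P_{A\cap C}.\tag{2}$$
For $z\in Z$ it follows that
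$$P_AP_Cz=P_{A\cap C}z=P_{A\cap C}P_Az=0.$$
Also $P_Cz\in X_C\subset X_B$. Hence $P_CZ\subset Z$.

*The axioms.* Thus $(P_C|_Z)_{C\in\mathcal C}$ is a family of projections on $Z$ of norm at most $r$. Axiom (S1) holds because each $C$ is countable, and (S2) holds by Lemma 3.

If $C$ is the union of an increasing sequence $(C_n)$ in $\mathcal C$, then $X_C=\overline{\bigcup_nX_{C_n}}$. By $(*)$, $P_{C_n}\to P_C$ pointwise on $X$, and so on $Z$. This gives (S3).

Finally, by (1), every $z\in Z\subset X_B$ lies in $X_C$ for some $C\in\mathcal C$. Then $z=P_Cz\in P_CZ$, which gives (S4). ∎

*Proof of Theorem 1.* Let $\{x_\alpha:\alpha<\kappa\}$ be dense in $X$. We choose $s_\alpha\in\Gamma$ recursively for $\alpha<\kappa$. For $\alpha\le\kappa$, write $A_\alpha$ for the smallest stable set containing $\{s_\xi:\xi<\alpha\}$. Since $\vee$ is a binary operation, $|A_\alpha|\le\max\{|\alpha|,\aleph_0\}$, and so
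$$\operatorname{dens}X_{A_\alpha}\le\max\{|\alpha|,\aleph_0\}.$$
In particular, $X_{A_\alpha}\ne X$ for $\alpha<\kappa$. By (S4) and directedness, we can choose $s_\alpha$ so that $P_{s_\alpha}X$ contains both $x_\alpha$ and some vector outside $X_{A_\alpha}$.

We have $A_0=\emptyset$, and $A_\lambda=\bigcup_{\alpha<\lambda}A_\alpha$ for limit $\lambda$. The spaces $X_{A_\alpha}$ increase strictly, and $X_{A_\kappa}=X$. By Lemma 3, the projections $R_\alpha=P_{A_\alpha}$ form an $r$-PRI. For $\alpha<\beta$, the space $(R_\beta-R_\alpha)X$ is nonzero, and it has an $r$-skeleton by Lemma 4. ∎

## 3. Proof of Theorem 2

We use Terenzi's theorem [9] (see also [4, Theorem 1.36]): *every separable Banach space has a strong Markushevich basis.* The reduction to that case, given below, is the same over both scalar fields.

*Reduction to bounded skeletons.* Let $(P_s)_{s\in\Gamma}$ be any projectional skeleton on $X$, and put $\Gamma_n=\{s:\|P_s\|\le n\}$ for $n\ge1$. Suppose that no $\Gamma_n$ is cofinal. For each $n$, choose $t_n$ such that $\|P_t\|>n$ for all $t\ge t_n$. By directedness and (S3), the $t_n$ have a common upper bound $t$. Then $\|P_t\|>n$ for all $n$, which is absurd.

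So some $\Gamma_r$ is cofinal. By (S3) and $(*)$, it is closed under suprema of increasing sequences. Hence $(P_s)_{s\in\Gamma_r}$ is an $r$-skeleton.

*Induction on the density.* The separable case is Terenzi's theorem. Suppose that $\kappa=\operatorname{dens}X$ is uncountable and that the result holds for smaller densities. Take $(R_\alpha)_{\alpha\le\kappa}$ from Theorem 1, and put $Q_\alpha=R_{\alpha+1}-R_\alpha$ for $\alpha<\kappa$. These are projections, and $Q_\alpha Q_\beta=0$ for $\alpha\ne\beta$. Moreover,
$$x\in\overline{\operatorname{span}}\{Q_\alpha x:\alpha<\kappa\}\qquad\text{for every }x\in X.\tag{3}$$
Indeed, this closed span contains $R_\beta x$ for every $\beta\le\kappa$, by induction on $\beta$. At successors use $R_{\beta+1}x=R_\beta x+Q_\beta x$, and at limits use $(*)$.

Each $Q_\alpha X$ has a skeleton and density less than $\kappa$. It therefore has a strong Markushevich basis $(e_{\alpha,j},g_{\alpha,j})_{j\in J_\alpha}$. Put $f_{\alpha,j}=g_{\alpha,j}\circ Q_\alpha$. The system $(e_{\alpha,j},f_{\alpha,j})_{\alpha<\kappa,\,j\in J_\alpha}$ is biorthogonal, and for all $x\in X$ and $\alpha<\kappa$,
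$$Q_\alpha x\in\overline{\operatorname{span}}\{e_{\alpha,j}:j\in J_\alpha,\ f_{\alpha,j}(x)\ne0\}.$$
By (3), this system is a strong Markushevich basis of $X$. ∎

## 4. Remarks

These remarks are not needed for the proofs.

**The identity (2) is one-sided.** For skeletons constructed in Plichko spaces, the identity $P_AP_C=P_{A\cap C}$ is familiar and holds in both orders; see the proof of [7, Theorem 3.1]. The point of Lemma 4 is that one order can always be arranged, and that this order suffices.

The other order cannot be arranged in general. Let $X=C[0,\omega_1]\oplus_\infty\mathbb K$, where $\mathbb K$ is the scalar field. Give $\Gamma=\omega_1\times\{0,1\}$ the product order, with $\vee$ the coordinatewise maximum. Write $f_\xi(t)=f(\min\{t,\xi\})$, and set
$$P_{(\xi,0)}(f,c)=(f_\xi,f(\xi)),\qquad P_{(\xi,1)}(f,c)=(f_\xi,c).$$
This is a 1-skeleton. Axiom (S4) holds because each $f$ is constant on some $[\xi,\omega_1]$ with $\xi<\omega_1$. For $A=\omega_1\times\{0\}$ we get $P_A(f,c)=(f,f(\omega_1))$. Thus, for $s=(\xi,1)$,
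$$P_AP_s(f,c)=(f_\xi,f(\xi)),\qquad P_sP_A(f,c)=(f_\xi,f(\omega_1)).$$
So no $P_s$ with $s\ge(0,1)$ commutes with $P_A$.

**The new skeletons are restrictions of the original one.** A nonempty countable stable set $C$ contains a cofinal increasing sequence, so $P_C=P_{\sup C}$ by (S3) and $(*)$. In particular, if the original skeleton is commutative, then so are the skeletons in Theorem 1.

The construction also identifies the induced subspaces, as in [7, Proposition 2.7]. Use the Hahn–Banach theorem and the fact that every countable subset of $B$ lies in a member of $\mathcal C$ to obtain
$$\bigcup_{C\in\mathcal C}(P_C|_Z)^*Z^*=\{(f\circ P_C)|_Z:\ f\in X^*,\ C\subset B\text{ countable and stable}\}.$$
Thus the subspace induced on $Z$ consists of the restrictions to $Z$ of the functionals induced on $X_B$, the latter being the case $A=\emptyset$.

**Local convexity is not needed.** Section 2 applies verbatim to complete $p$-normed spaces with $0<p<1$, so Theorem 1 holds for them too. Such a space can have a 1-skeleton and no nonzero continuous functional. An example is the $\ell_p$-sum of uncountably many copies of $L_p[0,1]$. The argument through $\sigma(Y,D)$ is unavailable in that setting.
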